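\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MC}{p\textup{-MC}}
\newcommand{\WSat}{\textup{\textsc{WSat}}}
\newcommand{\W}[1]{\textup{W}[#1]}
\newcommand{\Ws}[1]{\textup{W}^*[#1]}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\n}[1]{\textup{#1}}

\begin{document}

\title[Model-checking problems and unconditional separations]{Model-Checking Problems and Unconditional Separations of Parameterized Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flum and Grohe (2005) characterised the W-hierarchy, the $\textup{W}^*$-hierarchy and the A-matrix by first-order model-checking problems. They asked whether $\Ws t=\W t$, and whether their normal form for $\W t$ tolerates function symbols. We study these questions for \emph{shallow reductions}, which are computed by nonuniform circuits of size $f(k)\cdot n^{O(1)}$ and depth $o(\log n/\log\log n)$.

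We show that the equivalence of model checking and weighted satisfiability for $\W t$, $t\ge2$, holds under shallow reductions. We then determine, without any assumption, all shallow reducibilities between the model-checking problems of the three families. The W-hierarchy is strict; in particular, dominating set does not reduce to clique. For $t\ge2$, the problem for $\Ws t$ reduces to the problem for $\W s$ if and only if $s\ge2t-2$. With function symbols, the second level reduces to no level of the W-hierarchy.

Thus both questions have a negative answer for shallow reductions. For general fpt-reductions they remain open. Already the step to depth $O(\log n/\log\log n)$ would prove $\textup{NP}\not\subseteq\textup{NC}^1$.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a finite structure satisfies a first-order sentence is a basic algorithmic task, and in most applications the sentence is far smaller than the structure. Parameterized complexity theory accounts for this by making the sentence the parameter. The difficulty of the task then depends on the shape of the sentence: on the number of quantifier alternations, on the lengths of the quantifier blocks, and on the connectives between the blocks. This paper asks which of these differences in shape a reduction can remove.

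We first recall the setting. An \emph{fpt-reduction} runs in time $f(k)\cdot n^{O(1)}$, where $k$ is the parameter and $n$ the size of the input, and it produces a parameter bounded in terms of $k$. The class $\W t$ consists of the problems that are fpt-reducible to weighted satisfiability for formulas of weft $t$ and constant depth. If the depth may grow with the parameter, one obtains the class $\Ws t$ of Downey, Fellows, and Taylor \cite{DFT}. Flum and Grohe \cite{FG} proved that $\W t$ is captured by model checking for $\Sigma_{t,1}$, the sentences with one unbounded existential block followed by $t-1$ alternating single quantifiers. Allowing Boolean combinations between these quantifiers gives $\Ws t$, and allowing several unbounded blocks gives the classes of the A-matrix.

Their paper ends with two questions. The first is whether $\Ws t=\W t$. This holds for $t\le2$ \cite{DFT,DF}, and the best general result is the inclusion $\Ws t\subseteq\W{2t-2}$, for $t\ge2$, of Chen, Flum, and Grohe \cite{CFG}. The second is whether their First-Order Normalisation Lemma extends to function symbols. The classes defined with function symbols form the $\textup{W}^{\n{func}}$-hierarchy \cite{CFGm}, and it is not known whether its second level lies in any $\W t$.

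A negative answer to either question would imply $\textup{P}\ne\textup{NP}$, so unconditional results have been sought in restricted settings. Downey, Fellows, and Regan \cite{DFR} separated circuit classes whose closures under fpt-reductions are the classes $\W t$. Bottesch \cite{Bot} separated the levels of the W-hierarchy relative to oracles. Dawar and He \cite{DH} showed that each $\W t$ has complete problems under first-order reductions with a bounded number of variables, and they obtained a strict hierarchy for the much weaker quantifier-free reductions. Rossman's lower bound \cite{Ros} shows that the clique problem cannot be \emph{solved} by small circuits of bounded depth, and Chen and Flum \cite{CF} transferred this to other problems by constant-depth reductions. To our knowledge, it was not known whether such circuits can \emph{reduce} the dominating set problem to the clique problem.

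We work with reductions computed by nonuniform circuits of size $f(k)\cdot n^{O(1)}$ and depth $o(\log n/\log\log n)$. They include constant-depth reductions and bounded-variable first-order reductions. We strengthen the theorem of Flum and Grohe in two ways (Theorem~\ref{thm:W}): its equivalences for $t\ge2$ hold under these reductions, and under the same reductions all levels are distinct. We then show that the bound $2t-2$ is optimal (Theorem~\ref{thm:Wstar}), that the A-matrix has no reducibilities besides the known ones (Theorem~\ref{thm:A}), and that function symbols lead out of the whole W-hierarchy (Theorem~\ref{thm:func}). These results do not separate the classes as defined by general fpt-reductions. They do show that a proof of $\Ws3=\W3$, or of $\W1=\W2$, needs a reduction that is not shallow. The bound on the depth cannot be raised without a breakthrough in circuit complexity (Remark~\ref{rem:barrier}).

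The proofs have two ingredients. Depth hierarchy theorems \cite{Sip,Has} alone are of no use against a reduction, because the reduction may be much deeper than the formula we want to protect. Our \emph{Hiding Lemma} removes this obstacle. It scatters the variables of the formula over a large array so that the leading existential quantifiers can locate them, while each gate of the reduction depends on only constantly many of them. It combines the idea of choosing the free positions of a restriction with limited independence, due to Ajtai and Wigderson \cite{AW}, with Rossman's passage to gates of fan-in two \cite{Ros}. The second ingredient is a lower bound for read-once formulas in which wide and narrow gates alternate. Chen, Oliveira, Servedio, and Tan \cite{COST} introduced such formulas and showed that each pair of their levels costs a small circuit one level. We show that it costs two. For constant distances and even depths, this also closes the gap between $K^{1/d}$ and $K^{2/d}$ in their bounds for distance-$K$ connectivity (Corollary~\ref{cor:conn}).

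\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$.

\subsection{Structures and first-order logic}
A structure has universe $[n]$ for some $n\ge1$ and is coded by the tables of its relations, with one bit for each tuple. Vocabularies are relational, except in Section~\ref{sec:func}.

For $\ell\ge1$ and $m\ge0$, the class $\Sigma^{\ell,m}$ consists of the prenex sentences with $\ell+m$ alternating quantifier blocks, the first existential, in which each of the last $m$ blocks is a single quantifier. We write $\Sigma_\ell=\Sigma^{\ell,0}$ and $\Sigma_{t,1}=\Sigma^{1,t-1}$. In $\Sigma_{t,u}$ the blocks after the first may have length up to $u$.

Let $\Theta_0$ be the class of quantifier-free formulas, and $\Theta_{m+1}$ the class of Boolean combinations of formulas $\psi$ and $\exists y\,\psi$ with $\psi\in\Theta_m$. The sentences of $\Sigma_*^{\ell,m}$ consist of $\ell$ alternating blocks, the first existential, followed by a formula in $\Theta_m$. We write $\Sigma^*_{t,1}=\Sigma_*^{1,t-1}$. Inclusions between classes are meant up to logical equivalence.

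The problem $\MC(\Phi[\nu])$ asks whether a structure satisfies a sentence of $\Phi$ whose vocabulary has arity at most $\nu$; the sentence is the parameter. We abbreviate $\MC(\Phi[2])$ by $\MC(\Phi)$. By \cite{FG}, the problems $\MC(\Sigma_{t,1})$, $\MC(\Sigma^*_{t,1})$, and $\MC(\Sigma^{\ell,t-1})$ are complete under fpt-reductions for $\W t$, $\Ws t$, and $\textup{A}[\ell,t]$, respectively.

\subsection{Propositional logic}
Propositional formulas are built from literals by \emph{small} (binary) and \emph{big} conjunctions and disjunctions. The \emph{depth} is the maximum number of nested conjunctions and disjunctions, and the \emph{weft} is the maximum number of nested big ones. We code a formula as a directed acyclic graph with labelled nodes, so subformulas may be shared. Reductions from problems about formulas only have to work on valid codes.

Let $\Omega_t$ be the class of formulas of weft at most $t$, and $\Omega_{t,d}$ the subclass of depth at most $d$. For $t\ge2$, let $\Gamma_t$ consist of the formulas with $t$ alternating levels of big connectives and a conjunction on top, whose literals are all positive if $t$ is even and all negative if $t$ is odd. The problem $\WSat(\Gamma)$ asks whether a formula of $\Gamma$ has a satisfying assignment with exactly $k$ true variables; the parameter is $k\ge1$. In $\WSat^*(\Omega_t)$ the formula must have depth at most $k$. The problems $\WSat(\Omega_{t,d})$ define $\W t$, and $\WSat^*(\Omega_t)$ defines $\Ws t$.

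\subsection{Shallow reductions}
Circuits have negation gates, and conjunctions and disjunctions of unbounded fan-in. Their \emph{size} is the number of nodes and wires.

\begin{defi}\label{def:red}
A \emph{shallow reduction} from $P$ to $P'$ consists of a constant $c$, its \emph{exponent}, and the following data. For every parameter $p$ and every $n$ it specifies a parameter $p'$, a number $n'$, and a circuit $C_{p,n}$ mapping $n$-element structures to $n'$-element structures. We require:
\begin{enumerate}
\item $(\str A,p)\in P$ if and only if $(C_{p,n}(\str A),p')\in P'$.
\item For fixed $p$ and $n\to\infty$, the parameter $p'$ takes finitely many values, both $n'$ and the size of $C_{p,n}$ are $O(n^c)$, and the depth of $C_{p,n}$ is $o(\log n/\log\log n)$.
\end{enumerate}
We write $P\le P'$ if there is such a reduction.
\end{defi}

The relation $\le$ is transitive. We assume no uniformity, but all reductions that we construct are also fpt-reductions, and their depth is bounded in terms of the parameter.

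\begin{rem}
One could let the circuit mark a nonempty subset of $[n']$ as the universe of its output, or choose $p'$ from a finite list. For our model-checking problems as targets, this adds no power. We can relativise all quantifiers to a new unary relation, give the listed sentences a common prefix, and select among them by unary relations that are either full or empty. In particular, first-order interpretations with a bounded number of variables yield shallow reductions to these problems, even if their formulas depend on the parameter.
\end{rem}

\section{Normalisation}

This section contains the positive results. The constructions are mostly those of \cite{FG,CFG}. We give them in a form that shows that they are shallow.

\subsection{First-order normalisation}
It is convenient to allow quantified Boolean variables in sentences.

\begin{lem}\label{lem:tuple}
Fix $\ell,u\ge1$, $m\ge0$, and $\nu\ge2$. Let $\Phi$ be defined like $\Sigma^{\ell,m}$, except that each of the last $m$ blocks may bind up to $u$ first-order variables and every block may bind any number of Boolean variables. Then $\MC(\Phi[\nu])\le\MC(\Sigma^{\ell,m}[\nu])$.
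\end{lem}

\begin{proof}
Replace the universe $A$ by $A^u\times\{0,1\}^K$, where $K\ge1$ bounds the number of Boolean variables. Represent each of the last $m$ blocks by one new variable, and each variable in the other blocks by a new variable of its own. Every atom speaks about components of at most $\nu$ new variables, and we replace it by a new relation. Each entry of the new tables is a constant or an entry of the old tables.
\end{proof}

For $\ell=1$, part (2) of the next lemma is the inclusion $\Ws t\subseteq\W{2t-2}$ of \cite{CFG}.

\begin{lem}\label{lem:upper}
\begin{enumerate}
\item If $\ell\le\ell'$ and $\ell+m\le\ell'+m'$, then $\Sigma^{\ell,m}\subseteq\Sigma^{\ell',m'}\subseteq\Sigma_*^{\ell',m'}$ and $\Sigma_*^{\ell,m}\subseteq\Sigma_*^{\ell',m'}$.
\item For $m\ge1$ we have $\MC(\Sigma_*^{\ell,m})\le\MC(\Sigma^{\ell,2m-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since dummy quantifiers can be added, only $\Sigma_*^{\ell,m+1}\subseteq\Sigma_*^{\ell+1,m}$ needs an argument. A formula in $\Theta_{m+1}$ is a positive Boolean combination of formulas $\exists z\,\psi$ and $\forall z\,\psi$ with $\psi\in\Theta_m$. After renaming, their outer quantifiers can be pulled out in any order. We begin with those that have the type of the $\ell$th block.

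(2) Call a block \emph{short} if it binds at most one first-order variable and any number of Boolean variables. Let $\mathsf E_j$ and $\mathsf A_j$ be the classes of prenex formulas with $j$ alternating short blocks that begin with $\exists$ and $\forall$, respectively. For formulas with a common prefix $\Pi$ and new Boolean variables $\bar p$ we have
\begin{equation}\label{eq:select}
\bigvee_i\Pi\,\psi_i\;\equiv\;\exists\bar p\;\Pi\;\bigvee_i(\bar p=i\wedge\psi_i).
\end{equation}
Dually, $\mathsf A_j$ is closed under conjunction.

We claim that $\exists y\,\theta\in\mathsf E_{2m+1}$ and $\forall y\,\theta\in\mathsf A_{2m+1}$ for $\theta\in\Theta_m$. This is clear for $m=0$. For $m\ge1$ write $\theta$ as $\bigvee_i\bigwedge_j\chi_{ij}$, where each $\chi_{ij}$ is $\exists z\,\psi$ or $\forall z\,\psi$ with $\psi\in\Theta_{m-1}$. By induction $\chi_{ij}\in\mathsf A_{2m}$. So the conjunctions are in $\mathsf A_{2m}$, and \eqref{eq:select} gives $\exists y\,\theta\in\mathsf E_{2m+1}$. The other statement is dual.

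Now let $\theta$ follow $\ell$ unbounded blocks. Assume that the last of them is existential; the other case is dual. Move the outer quantifiers of the existential $\chi_{ij}$ into that block. By the claim, what remains of each $\chi_{ij}$ is in $\mathsf A_{2m-1}$, and so are the conjunctions. Apply \eqref{eq:select} and Lemma~\ref{lem:tuple}.
\end{proof}

\subsection{Propositional normalisation}

\begin{lem}\label{lem:toprop}
For $t,\nu\ge2$ we have $\MC(\Sigma_{t,1}[\nu])\le\WSat(\Gamma_t)$ and $\MC(\Sigma^*_{t,1}[\nu])\le\WSat^*(\Omega_t)$.
\end{lem}

\begin{proof}
Let the sentence be $\exists x_1\dots\exists x_k\,\theta$, with $\theta$ in negation normal form, and let $A$ be the universe. For each $\bar\imath\in[k]^\nu$ take a \emph{group} of propositional variables $X_{\bar\imath,\bar a}$, $\bar a\in A^\nu$, meaning that $x_{i_1},\dots,x_{i_\nu}$ have the values $\bar a$. The new parameter is $k^\nu$.

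Among assignments of this weight, those with exactly one true variable per group are defined by $\bigwedge_{\bar\imath}\bigvee_{\bar a}X_{\bar\imath,\bar a}$. They are also defined by the clauses $\neg X_{\bar\imath,\bar a}\vee\neg X_{\bar\imath,\bar b}$ for $\bar a\ne\bar b$. On such assignments, every property of a single group is both a disjunction of variables and a conjunction of negated variables. Hence the requirement that no $x_i$ receives two different values can also be written in conjunctive normal form, either with positive or with negative literals. We add these requirements as conjuncts.

Once the variables quantified in $\theta$ have values, each literal of $\theta$ is a property of a single group. Replace the quantifiers of $\theta$ by big connectives, its connectives by small ones, and its literals by big disjunctions. The result has weft at most $t$ and depth $O(|\theta|)$. Dummy variables $x_i$ make the parameter larger than the depth. This gives the second reduction.

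For the first, $\theta$ is prenex. If $t$ is even, put its quantifier-free part in conjunctive normal form and use positive literals throughout. If $t$ is odd, use disjunctive normal form and negative literals. After merging adjacent levels of the same type and inserting gates of fan-in one, we obtain a formula in $\Gamma_t$.

In both cases the nodes of the output depend only on the sentence and on $|A|$, and the presence of each wire depends on at most one table entry.
\end{proof}

\begin{lem}\label{lem:tofo}
\begin{enumerate}
\item For $t\ge2$ we have $\WSat(\Gamma_t)\le\MC(\Sigma_{t,1})$.
\item For $d\ge t\ge1$ we have $\WSat(\Omega_{t,d})\le\MC(\Sigma_{t,1}[2^d+2])$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts the first block chooses the output node and $k$ distinct propositional variables, which form the assignment $X=\{x_1,\dots,x_k\}$.

(1) With $t-1$ alternating quantifiers we descend to a gate $y$ of the lowest level. The value of $y$ is determined by whether some $x_i$ occurs in it. This is quantifier-free once the relation ``$x$ occurs in $y$'' has been added, which takes constant depth.

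(2) Let $D=2^d$. First consider a big gate $h$ of weft $1$. Each child $\gamma$ of $h$ has at most $D$ variables. Call $\gamma$ \emph{decisive} under an assignment if it is true and $h$ is a disjunction, or false and $h$ is a conjunction. For a set $Y$ of at most $D$ variables, let $\str H(h,Y)$ be the family of all sets $\n{var}(\gamma)\setminus Y$ such that $\gamma$ is decisive under $Y$. Some child is decisive under $X$ if and only if, for some such $Y\subseteq X$, the set $X$ misses a member of $\str H(h,Y)$.

For each word $w\in[D]^k$ we build a set $C_w$ in $k$ steps, starting from $\emptyset$. Step $i$ takes the first member of $\str H(h,Y)$ not yet met and adds its $w_i$th element, provided that both exist. Then $X$ meets all members of $\str H(h,Y)$ if and only if it contains some $C_w$ that does. Each step takes constant depth and size $n^{O(D)}$. For all $h$, $Y$, and $w$ we record which element, if any, is added in each step, and whether $C_w$ meets all members. These relations have arity at most $D+2$, and with them the value of $h$ is given by a quantifier-free formula in $h$ and $\bar x$.

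Call a block \emph{bounded} if its length is bounded in terms of $d$. We show by induction on $j\ge1$:
\begin{enumerate}
\item[(a)] the truth of a big gate of weft at most $j$ is expressible with $j-1$ bounded blocks, beginning with $\exists$ for disjunctions and with $\forall$ for conjunctions;
\item[(b)] the truth of any node of weft at most $j$ is expressible with $j$ bounded blocks, beginning with either quantifier.
\end{enumerate}
We have just proved (a) for $j=1$. A node as in (b) computes a Boolean function of at most $D$ variables and big gates of weft at most $j$. We record these nodes and this function in further relations, in depth $O(d)$. As the nodes are determined uniquely, we may quantify them existentially or universally. What follows these quantifiers is a Boolean combination of boundedly many formulas that are quantifier-free or given by (a). This proves (b). Quantifying over the children of a big gate gives (a) for $j+1$.

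Apply (b) to the output node, merge the first block with $\exists\bar x$, and use Lemma~\ref{lem:tuple}.
\end{proof}

\section{From reductions to circuit lower bounds: the basic machinery}

From now on a size parameter $N$ or $Q$ tends to infinity, and a \emph{constant} is a quantity independent of it. All claims concern sufficiently large values. The threshold depends only on the constants involved and on the given bound for the depth. A circuit is \emph{shallow} if it has size polynomial in $N$ and depth $o(\log N/\log\log N)$, and likewise for $Q$. We write $f\res\rho$ for the function obtained from $f$ by the restriction $\rho$.

\subsection{Hiding the input}
A \emph{$p$-restriction} leaves each bit free with probability $p$ and otherwise sets it uniformly, independently for all bits. We use H{\aa}stad's switching lemma \cite{Has} in its decision-tree form (see \cite{Bea}): there is an absolute constant $C_0\ge1$ such that a conjunctive or disjunctive normal form of width $w$ has, after a $p$-restriction, decision-tree depth at least $j$ with probability at most $(C_0pw)^j$. The following consequence is standard.

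\begin{lem}\label{lem:switch}
For all constants $\epsilon>0$ and $A$ there is a constant $R$ with the following property. If $p\le N^{-\epsilon}$, then with probability at least $1-N^{-A}$ the output of a shallow circuit depends on at most $R$ bits after a $p$-restriction.
\end{lem}

\begin{proof}
Let the circuit have depth $d$, and let $w=O(\log N)$ be such that its size is at most $2^wN^{-A-1}$. Apply $d$ successive restrictions, each with probability $1/(2C_0w)$. By induction on the levels, all gates then have decision trees of depth at most $w$, except with probability $N^{-A-1}$. Since $(2C_0w)^d=N^{o(1)}$, the $p$-restriction is completed by a $p'$-restriction with $p'\le N^{-\epsilon/2}$. For $j=\lceil4(A+1)/\epsilon\rceil$, this leaves a decision tree of depth less than $j$, except with probability $N^{-A-1}$. Take $R=2^j$.
\end{proof}

Let $k$ be a constant, $Q$ a power of $2$, $\F$ the field with $Q$ elements, and $U=Q^k$. A \emph{cell} is a pair $(\xi,\bar u)\in\F\times\F^k$, and $\xi$ is its \emph{row}. An \emph{array} assigns to every cell a letter from an alphabet $\Lambda$, where $0\in\Lambda$ and $2\le|\Lambda|\le Q$. The inputs of a \emph{circuit on arrays} are arbitrary Boolean functions of single cells.

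The next lemma is a version, for large alphabets, of the sensitivity estimate behind \cite{Ros}.

\begin{lem}\label{lem:sens}
Let $g$ be computed by a shallow circuit on arrays, and fix $j$ rows, where $j\ge1$ is a constant. Choose independently a uniformly random array $\alpha$ and a set $T$ consisting of one uniformly random cell from each of these rows. The probability that $g$ depends on every cell of $T$, when all other cells are fixed according to $\alpha$, is $O(Q^{j(j+1)}U^{-j/2})$.
\end{lem}

\begin{proof}
For every cell $e$ choose a uniformly random map $\lambda_e\colon\{0,1\}^j\to\Lambda$ and a uniformly random $\sigma_e\in\{0,1\}^j$, and let $\alpha_e=\lambda_e(\sigma_e)$. Replacing each cell $e$ by $\lambda_e$ applied to $j$ new bits turns $g$ into a Boolean function $g^\lambda$, which has a shallow circuit.

Suppose that the event of the lemma occurs. It is witnessed by $j$ pairs of assignments to $T$, which use at most $j+1\le2^j$ letters in each cell. Given $T$, the maps $\lambda_e$ with $e\in T$ are independent of $\alpha$ outside $T$. With probability at least $Q^{-j(j+1)}$, their ranges contain the respective letters. In that case $g^\lambda$, with the bits outside $T$ fixed by $\sigma$, depends on some bit of every cell of $T$. It suffices to show that this last event has probability $O(U^{-j/2})$ for every fixed $\lambda$.

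Declare each bit free with probability $U^{-1/(2j)}$ and fix the others by $\sigma$. Call a cell free if all its bits are, which has probability $U^{-1/2}$. Generate $T$ by choosing a uniformly random free cell in each of the $j$ rows, or a uniformly random cell if the row has no free one. By symmetry $T$ has the required distribution, and it is independent of $\sigma$. By Lemma~\ref{lem:switch} and the Chernoff bound, except with probability $O(U^{-j})$, the restricted function depends on at most $R$ bits and each of the $j$ rows has at least $\sqrt U/2$ free cells. The event then requires that every cell of $T$ contains one of these $R$ bits. This has probability at most $(2R/\sqrt U)^j$.
\end{proof}

A \emph{key} is a tuple $\bar x=(x_1,\dots,x_k)$ of polynomials over $\F$ of degree less than $k$. There are $U$ such polynomials. In row $\xi$ the key \emph{marks} the cell $(\xi,x_1(\xi),\dots,x_k(\xi))$. We declare half of the rows to be \emph{test rows} and the others to be \emph{data rows}. A key \emph{passes} if all the cells that it marks in test rows carry $0$.

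\begin{lem}[Hiding Lemma]\label{lem:hide}
Let $c\ge1$ be an integer, $a=2c+1$, and $k=4a(a+1)+1$. For every shallow circuit on arrays of size at most $U^c$ there is a key $\bar x$, and a way of fixing all cells except those that $\bar x$ marks in the data rows, such that:
\begin{enumerate}
\item $\bar x$ passes and no other key does;
\item every gate depends on at most $a$ of the remaining cells.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a key $\bar x$ and an array $\alpha$ uniformly and independently. Fix the unmarked cells according to $\alpha$, and set the marked cells of the test rows to $0$.

Two distinct keys mark the same cell in fewer than $k$ rows. Hence (1) fails with probability at most $Q^{k^2}2^{k-Q/2}=o(1)$.

For (2), replace every gate by a chain of gates of fan-in at most two. There are at most $U^c$ new gates. Each computes a conjunction or disjunction of some inputs of an old gate, or a negation, so each has a shallow circuit of its own. Suppose that some gate depends on more than $a$ marked cells once the unmarked cells are fixed. The first such gate $g$ depends on a set $T$ of exactly $j$ marked cells, where $a<j\le2a$. The other marked cells are irrelevant for $g$. So $g$ still depends on every cell of $T$ if all cells outside $T$ are fixed according to $\alpha$.

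For any fixed $j\le2a\le k$ rows, the marked cells are uniform and independent, by polynomial interpolation. We may therefore apply Lemma~\ref{lem:sens} and sum over all gates and all sets of rows. The probability that (2) fails is
\[
O\big(U^c\cdot Q^{2a}\cdot Q^{2a(2a+1)}\cdot U^{-(a+1)/2}\big)=O\big(Q^{4a(a+1)}/U\big)=O(1/Q).\qedhere
\]
\end{proof}

Note that $a$ and $k$ do not depend on the depth of the circuit.

\subsection{Formulas with narrow gates}
Let $\ell\ge1$, $r\ge0$, and $\kappa\ge2$ be constants. The monotone read-once formula $F_{\ell,r}$ has $\ell+2r$ alternating levels of gates, numbered from the top, and its top gate is a conjunction. The gates on levels $\ell+1,\ell+3,\dots,\ell+2r-1$ have fan-in $\kappa$ and are called \emph{narrow}. The others are \emph{wide}: they have fan-in $N$ on the lowest level and $N^4$ elsewhere.

An \emph{$(\ell,m)$-circuit} has $\ell+m$ levels of conjunctions and disjunctions, followed by a level of \emph{leaves}. Its top gate is a disjunction, and every gate reads only the next level. Its size is polynomial in $N$, and each leaf computes an arbitrary function of at most $R$ variables, for a constant $R$. The subcircuits rooted on level $\ell+1$ are its \emph{pieces}.

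\begin{prop}\label{prop:depth}
Let $e\ge1$ and $\kappa\ge2e+4(\ell+r)+2$. Then $F_{\ell,r}$ is not computed by an $(\ell,2r)$-circuit whose pieces have at most $N^e$ nodes each.
\end{prop}

It is essential that $\kappa$ depends neither on $R$ nor on the total size of the circuit. The proof needs two lemmas.

Let $\Lambda$ be a set of constant size and $\emptyset\ne\Lambda_0\subseteq\Lambda$. We consider Boolean functions whose coordinates range over $\Lambda$. Such a function $f$ \emph{detects} a coordinate $b$ if there is an input $\omega$ such that every replacement of $\omega_b$ by an element of $\Lambda_0$ changes the value of $f$. A restriction of $f$ detects only coordinates that $f$ detects. If $f$ detects nothing, then it takes each of its values on some input from $\Lambda_0$, as we see by changing one coordinate at a time.

A \emph{$\Lambda_0$-restriction} independently leaves each coordinate free with probability $1/N$ and otherwise gives it a uniformly random value in $\Lambda_0$. The induction in the next proof follows Furst, Saxe, and Sipser \cite{FSS}.

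\begin{lem}\label{lem:collapse}
For all constants $R,D,A\in\mathbb N$ there is a constant $R'$ with the following property. Let $G$ be a conjunction or a disjunction of functions that depend on at most $R$ coordinates each and detect at most $D$ coordinates altogether. Then for a $\Lambda_0$-restriction $\rho$, with probability at least $1-N^{-A}$, the function $G\res\rho$ depends on at most $R'$ coordinates.
\end{lem}

\begin{proof}
By duality let $G$ be a conjunction. We first treat $D=0$, by induction on $R$. The case $R=0$ is trivial. For $R\ge1$ we may assume that no conjunct is constant. Take a maximal family of conjuncts that depend on pairwise disjoint sets of coordinates.

Suppose that the family has at least $\log^2N$ members. They are falsified by $\rho$ independently, each with probability at least $(2|\Lambda|)^{-R}$. Hence $G\res\rho$ is constantly $0$, except with probability $N^{-\omega(1)}$.

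Otherwise the members depend on a set $H$ of at most $R\log^2N$ coordinates, and every conjunct depends on a coordinate in $H$. More than $A+1$ coordinates of $H$ remain free with probability at most $(|H|/N)^{A+2}\le N^{-A-1}$. Condition on a restriction of $H$ for which this does not happen. It has at most $|\Lambda|^{A+1}$ completions to an assignment of $H$. To each of them we apply the induction hypothesis for $R-1$ and $A+1$, with resulting constant $R''$. The total probability of failure is $O(N^{-A-1})$, and we can take $R'=A+1+|\Lambda|^{A+1}R''$.

For general $D$, apply the case $D=0$, with $A+1$, to each of the at most $|\Lambda|^D$ assignments to the detected coordinates. Then $G\res\rho$ depends only on the detected coordinates and on those found for these assignments.
\end{proof}

Now let $r\ge1$ and let $\kappa$ be as in Proposition~\ref{prop:depth}. A \emph{cluster} is a subformula of $F_{\ell,r}$ rooted on the lowest narrow level. We assume that each cluster is a conjunction of $\kappa$ disjunctions of $N$ variables; the other case is dual. Let $B\le N^{4(\ell+r)}$ be the number of clusters and let $S=N^e$. Then
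\begin{equation}\label{eq:budget}
BS^2\le N^{\kappa-2}.
\end{equation}

A \emph{placement} $z$ chooses one variable from every disjunction of every cluster, uniformly and independently. All other variables are set to $0$. The values of the chosen variables of a cluster form its \emph{state}, an element of $\Lambda=\{0,1\}^\kappa$. Thus a function $f$ of the variables becomes a function $f^z$ of the states. Let $\Lambda_0=\Lambda\setminus\{1^\kappa\}$, the set of states in which the cluster is false. A function detects a cluster if and only if, for some states of the other clusters, it equals the value of this cluster or the negation of that value.

\begin{lem}\label{lem:detect}
Let $R,R_1,A\ge1$ be constant integers. Let each of $f_1,\dots,f_S$ be a conjunction or a disjunction of at most $S$ functions of at most $R$ variables, and let $\rho$ be a fixed assignment of states to some of the clusters. With probability at least $1-N^{-A}$ over $z$, those functions $f_i^z\res\rho$ that depend on at most $R_1$ clusters detect at most $(2R_1+1)A$ clusters altogether.
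\end{lem}

\begin{proof}
First consider one function $f=f_i$ and one cluster $b$, and fix all variables outside $b$. We claim:
\begin{equation}\label{eq:one}
\Pr\big[f^z\text{ is the value of }b\text{ or its negation}\big]\le2S(R/N)^\kappa.
\end{equation}
By duality let $f$ be a disjunction of functions $g$ of at most $R$ variables. Identify assignments to $b$ with their sets of true variables, and let $Z$ be the set of the $\kappa$ chosen variables. There are $N^\kappa$ possibilities for $Z$.

Suppose that $f(Z)=1$ and $f(Y)=0$ for all $Y\subsetneq Z$. Then a disjunct $g$ with $g(Z)=1$ reads all of $Z$. At most $SR^\kappa$ sets $Z$ are of this kind.

Suppose that $f(Z)=0$ and $f(Y)=1$ for all $Y\subsetneq Z$. For every $Y$ with $f(Y)=1$, fix in advance a disjunct $g_Y$ with $g_Y(Y)=1$. Since $g_Y(Z)=0$, for $Y\subsetneq Z$ the function $g_Y$ reads a variable in $Z\setminus Y$. So $Z$ is reached from $\emptyset$ in $\kappa$ steps with at most $R$ choices each, and at most $R^\kappa$ sets $Z$ are of this kind. This proves \eqref{eq:one}.

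Now suppose that more than $(2R_1+1)A$ clusters are detected. For each of them pick a detecting function that depends on at most $R_1$ clusters, and draw arcs to the other detected clusters on which this function depends. The resulting digraph has out-degree at most $R_1$, so it can be coloured with $2R_1+1$ colours. Hence there are distinct clusters $b_1,\dots,b_A$ and indices $i_1,\dots,i_A$ for which the following event $\str E$ occurs: for every $j$, the function $h_j=f_{i_j}^z\res\rho$ depends on at most $R_1$ clusters, detects $b_j$, and does not depend on any $b_{j'}$ with $j'\ne j$.

We bound $\Pr[\str E]$ for fixed clusters and indices. Let $\omega_1,\dots,\omega_A$ be independent, uniformly random assignments of states to the clusters not fixed by $\rho$. Let $\str E'$ be the event that, for every $j$, the function $h_j$ is the value of $b_j$ or its negation when the clusters $b_{j'}$, $j'\ne j$, are in state $0^\kappa$ and the remaining clusters are as in $\omega_j$. If $\str E$ holds, then $\omega_j$ only has to be right on at most $R_1$ clusters. Thus $\Pr[\str E'\mid\str E]\ge2^{-\kappa R_1A}$.

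On the other hand, condition on all $\omega_j$ and on the placement outside $b_1,\dots,b_A$. In state $0^\kappa$ all variables of a cluster are $0$, whatever its placement. So the $j$th requirement of $\str E'$ depends only on the placement in $b_j$. The requirements are therefore independent, and \eqref{eq:one} gives $\Pr[\str E']\le(2S(R/N)^\kappa)^A$.

Summing over the at most $(BS)^A$ choices of clusters and indices and using \eqref{eq:budget}, we obtain a total probability of $O((BS^2N^{-\kappa})^A)=O(N^{-2A})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Suppose that there is such a circuit. Choose the constant $A$ so that its size is at most $N^{A-1}$.

Let $r\ge1$. We restrict the circuit to an $(\ell,2r-2)$-circuit for $F_{\ell,r-1}$. This step does not use the type of the top gate, so we may assume by duality that the clusters have the form considered above. Choose a placement $z$, an independent $\Lambda_0$-restriction $\rho_1$ of the clusters, and then a $\Lambda_0$-restriction $\rho_2$ of the clusters left free by $\rho_1$. For suitable constants $D_1,R_1,D_2,R_2$, the following statements hold together with probability $1-o(1)$.
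\begin{enumerate}
\item After $z$, the leaves of each piece detect at most $D_1$ clusters. This is Lemma~\ref{lem:detect} with empty $\rho$.
\item After $z$ and $\rho_1$, every gate on the lowest level depends on at most $R_1$ clusters. This follows from (1) and Lemma~\ref{lem:collapse}, for fixed $z$.
\item After $z$ and $\rho_1$, the lowest gates of each piece detect at most $D_2$ clusters. This follows from (2) and Lemma~\ref{lem:detect}, for fixed $\rho_1$.
\item After $z$, $\rho_1$, and $\rho_2$, every gate on the second lowest level depends on at most $R_2$ clusters. This follows from (2), (3), and Lemma~\ref{lem:collapse}, for fixed $z$ and $\rho_1$.
\item Every gate of $F_{\ell,r}$ directly above the clusters has at least $N$ free clusters among its children. This is the Chernoff bound, since the expected number is $N^2$.
\end{enumerate}
Fix such an outcome. The clusters that are not free are false, and their parents are disjunctions. Keep $N$ free clusters below each parent and put the other free clusters in state $0^\kappa$. In each kept cluster set $\kappa-1$ of the chosen variables to $1$, so that the cluster equals its last variable. The formula has become $F_{\ell,r-1}$. By (4), the gates on the second lowest level of the circuit can serve as leaves. The pieces have not grown.

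Repeating this step, we arrive at $r=0$. The rest is a form of Sipser's theorem \cite{Sip}. Let $\ell\ge2$, and assume by duality that the lowest gates of $F_{\ell,0}$ are conjunctions. In each of them keep $R+1$ variables and set the others to $1$, where $R$ is the current bound for the leaves. View the kept variables as one coordinate over $\Lambda=\{0,1\}^{R+1}$, and let $\Lambda_0=\Lambda\setminus\{1^{R+1}\}$. A leaf omits a variable of every coordinate, so it detects nothing. By Lemma~\ref{lem:collapse}, some $\Lambda_0$-restriction turns all lowest gates of the circuit into leaves and keeps at least $N$ coordinates free below each parent. As before, we obtain an $(\ell-1,0)$-circuit for $F_{\ell-1,0}$.

Finally, $F_{1,0}$ is the conjunction of $N$ variables. It is not a disjunction of leaves, because a leaf that accepts the all-ones input also accepts another input.
\end{proof}

\subsection{The hard sentences}
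Fix $\ell\ge1$ and $r\ge0$. For $k,\kappa\ge2$ we define a sentence $\phi_{k,\kappa}$ together with the structures on which we evaluate it.

Let $N$ be a power of $2$ and $Q=N^{4(\ell+r)}$. The formula $F_{\ell,r}$ has $N^{4(\ell+r-1)+1}\kappa^r\le Q/2$ variables and fewer gates. We identify its variables with distinct data rows. For an array $v$ over $\{0,1\}$, the elements of the structure $\str A_v$ are the polynomials of degree less than $k$, the cells, and the gates of $F_{\ell,r}$. There are at most $U^2$ of them. The relations are as follows.
\begin{itemize}
\item The unary relations $\n{Pol}$, $\n{Top}$, $\n{Test}$, and $\n{One}$ contain the polynomials, the top gate, the cells of the test rows, and the cells that carry $1$.
\item For $i\in[k]$, the relation $M_i$ contains the pairs $(x,(\xi,\bar u))$ with $u_i=x(\xi)$.
\item $E$ links each wide gate to its children. For $j\in[\kappa]$, $E_j$ links each narrow gate to the children of its $j$th child. Here a variable is represented by all cells of its row.
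\end{itemize}
Only $\n{One}$ depends on $v$. Let $\n{mark}(z):=\bigwedge_{i=1}^kM_ix_iz$ and $\psi_{\ell+2r+1}(y):=\n{One}\,y$. For the levels $i\le\ell$ and the narrow levels let
\[
\psi_i(y):=\begin{cases}
\forall z(Eyz\to\psi_{i+1}(z))&\text{for wide conjunctions,}\\
\exists z(Eyz\wedge\psi_{i+1}(z))&\text{for wide disjunctions,}\\
\bigvee_{j=1}^\kappa\forall z(E_jyz\to\psi_{i+2}(z))&\text{for narrow disjunctions,}\\
\bigwedge_{j=1}^\kappa\exists z(E_jyz\wedge\psi_{i+2}(z))&\text{for narrow conjunctions,}
\end{cases}
\]
where in the innermost quantifiers we add the conjunct $\n{mark}(z)$ to the guard $Eyz$ or $E_jyz$. Finally, $\phi_{k,\kappa}$ is
\[
\exists x_1\dots\exists x_k\exists y\Big(\bigwedge_{i=1}^k\n{Pol}\,x_i\wedge\n{Top}\,y\wedge\forall z\big((\n{Test}\,z\wedge\n{mark}(z))\to\neg\n{One}\,z\big)\wedge\psi_1(y)\Big).
\]
In $\str A_v$ it says that some key passes and marks a satisfying assignment of $F_{\ell,r}$. Let $\Phi_{\ell,r}$ be the class of all $\phi_{k,\kappa}$. The quantifiers of $\psi_1$ are nested to depth $\ell+r$, and from depth $\ell$ on they all have the same type. Hence
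\begin{equation}\label{eq:shape}
\Phi_{\ell,r}\subseteq\Sigma^*_{\ell+r+1,1},\qquad\Phi_{\ell,r}\subseteq\Sigma_{\ell+1},\qquad\Phi_{\ell,0}\subseteq\Sigma_{\ell+1,1}.
\end{equation}

\begin{prop}\label{prop:main}
For all $\ell\ge1$, $r\ge0$, and $\nu\ge2$,
\[
\MC(\Phi_{\ell,r})\not\le\MC(\Sigma^{\ell,2r}[\nu]).
\]
\end{prop}

\begin{proof}
Suppose that there is a shallow reduction, with integer exponent $c_0$. Let $c=2c_0+1$, take $a$ and $k$ from the Hiding Lemma, and let
\[
e=4(\ell+r)k(2rc+1),\qquad\kappa=2e+4(\ell+r)+2.
\]
Fix the sentence $\phi_{k,\kappa}$ and let $N\to\infty$. On the structures $\str A_v$ the reduction is a shallow circuit on arrays of size at most $U^c$. It outputs a structure with at most $U^c$ elements, and the new sentence $\phi'$ comes from a finite set.

Fix cells according to the Hiding Lemma, and set the remaining cells to $0$ in the rows that are not variables. The cells still free correspond to the variables of $F_{\ell,r}$. Since only one key passes, $\str A_v\models\phi_{k,\kappa}$ if and only if $F_{\ell,r}$ is true. Every table entry of the output structure depends on at most $a$ variables.

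Now expand each quantifier block of $\phi'$ into a level of disjunctions or conjunctions. Each instance of the quantifier-free part depends on at most $a|\phi'|$ variables and serves as a leaf. This gives an $(\ell,2r)$-circuit for $F_{\ell,r}$. Its pieces come from $2r$ single quantifiers, so each has at most $(2r+1)U^{2rc}\le U^{2rc+1}=N^e$ nodes. This contradicts Proposition~\ref{prop:depth}.
\end{proof}

\subsection{The W-hierarchy}
We can now state the strengthened form of the theorem of Flum and Grohe.

\begin{thm}\label{thm:W}
Let $d\ge t\ge1$, $u\ge1$, and $\nu\ge2$.
\begin{enumerate}
\item For $t\ge2$, the problems $\MC(\Sigma_{t,u}[\nu])$, $\WSat(\Gamma_t)$, and $\WSat(\Omega_{t,d})$ are equivalent under shallow reductions.
\item There is no shallow reduction from $\MC(\Sigma_{t+1,1})$ to $\MC(\Sigma_t[\nu])$. Hence there is none to $\MC(\Sigma_{t,u}[\nu])$ or to $\WSat(\Omega_{t,d})$.
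\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:tuple}, \ref{lem:toprop}, and~\ref{lem:tofo},
\begin{gather*}
\MC(\Sigma_{t,u}[\nu])\le\MC(\Sigma_{t,1}[\nu])\le\WSat(\Gamma_t)\le\MC(\Sigma_{t,1}),\\
\WSat(\Gamma_t)\le\WSat(\Omega_{t,d})\le\MC(\Sigma_{t,1}[2^d+2])\le\WSat(\Gamma_t).
\end{gather*}
This proves (1). Part (2) follows from Proposition~\ref{prop:main} for $\Phi_{t,0}$, together with \eqref{eq:shape} and Lemma~\ref{lem:tofo}(2).
\end{proof}

\begin{cor}
There is no shallow reduction from $p$-\textsc{Dominating Set} to $p$-\textsc{Clique}, where both are parameterized by the size of the solution.
\end{cor}

\begin{proof}
Clearly $p\textsc{-Clique}\le\MC(\Sigma_1)$, so it suffices to reduce $\MC(\Sigma_{2,1})$ to $p$-\textsc{Dominating Set}. Lemma~\ref{lem:toprop} produces a monotone formula in conjunctive normal form, with fixed nonempty sets of clause nodes and variables, and a parameter $k$ that does not exceed the number of variables. Take the variables and clauses as vertices. If some clause is empty, output the graph without edges. Otherwise make the variables a clique and join each clause to its variables. This graph has a dominating set of size $k$ if and only if the formula has a satisfying assignment of weight $k$.
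\end{proof}

\section{From reductions to circuit lower bounds: the extensions}

\subsection{The $\textup{W}^*$-hierarchy}

\begin{thm}\label{thm:Wstar}
Let $t\ge2$, $d\ge s\ge1$, $u\ge1$, and $\nu\ge2$. Then
\[
\MC(\Sigma^*_{t,1})\le\MC(\Sigma_{s,u}[\nu])\iff s\ge2t-2.
\]
Moreover, $\WSat^*(\Omega_t)\not\le\WSat(\Omega_{s,d})$ for $s<2t-2$.
\end{thm}

\begin{proof}
If $s\ge2t-2$, use Lemma~\ref{lem:upper}(2) with $\ell=1$ and $m=t-1$. Conversely, $\Phi_{1,t-2}\subseteq\Sigma^*_{t,1}$ by \eqref{eq:shape}. By Proposition~\ref{prop:main}, the problem $\MC(\Phi_{1,t-2})$ does not reduce to model checking for $\Sigma^{1,2t-4}=\Sigma_{2t-3,1}$ in any fixed arity. Lemma~\ref{lem:tuple} extends this to all $u$, and Lemmas~\ref{lem:toprop} and~\ref{lem:tofo}(2) give the last statement.
\end{proof}

In particular, for $t\ge2$ the problems for $\Ws t$ and $\W t$ are equivalent under shallow reductions only if $t=2$.

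\subsection{The A-matrix}
The next theorem lists all shallow reducibilities in the A-matrix and its starred version.

\begin{thm}\label{thm:A}
Let $\ell,\ell'\ge1$ and $m,m'\ge0$.
\begin{enumerate}
\item $\MC(\Sigma^{\ell,m})\le\MC(\Sigma^{\ell',m'})$ if and only if $\ell\le\ell'$ and $\ell+m\le\ell'+m'$. The same holds if the second class is starred, or if both are.
\item $\MC(\Sigma_*^{\ell,m})\le\MC(\Sigma^{\ell',m'})$ if and only if $\ell\le\ell'$ and $m'\ge2(\ell+m-\ell')-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions in (1) are sufficient by Lemma~\ref{lem:upper}(1). For (2), if $\ell'\ge\ell+m$, then $\Sigma_*^{\ell,m}\subseteq\Sigma_*^{\ell',0}=\Sigma^{\ell',0}$. If $\ell\le\ell'<\ell+m$, then $\Sigma_*^{\ell,m}\subseteq\Sigma_*^{\ell',\ell+m-\ell'}$, and Lemma~\ref{lem:upper}(2) applies.

Each of the four reducibilities implies $\MC(\Sigma^{\ell,m})\le\MC(\Sigma_*^{\ell',m'})$. If $\ell>\ell'$, then \eqref{eq:shape} and Lemma~\ref{lem:upper} give
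\[
\MC(\Phi_{\ell',m'})\le\MC(\Sigma^{\ell,m})\le\MC(\Sigma_*^{\ell',m'})\le\MC(\Sigma^{\ell',2m'}).
\]
If $\ell+m>L:=\ell'+m'$, they give
\[
\MC(\Phi_{L,0})\le\MC(\Sigma^{\ell,m})\le\MC(\Sigma_*^{\ell',m'})\le\MC(\Sigma^{L,0}).
\]
Both contradict Proposition~\ref{prop:main}.

Finally, suppose that the reduction in (2) exists and that $m'\le2r$ for $r=\ell+m-\ell'-1$. Then $r\ge0$ and $\Phi_{\ell',r}\subseteq\Sigma_*^{1,\ell+m-1}\subseteq\Sigma_*^{\ell,m}$. So $\MC(\Phi_{\ell',r})\le\MC(\Sigma^{\ell',2r})$, which is again impossible.
\end{proof}

Thus the diagram of the A-matrix in \cite{FG} is complete for shallow reductions. For example, the problem for $\textup{A}[2]$ reduces to no level of the W-hierarchy.

\subsection{Function symbols}\label{sec:func}
Let $\Sigma^{\n{func}}_{2,1}$ be defined like $\Sigma_{2,1}[2]$, but with unary and binary function symbols allowed. A function is coded by the table of its graph.

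Let $\Lambda=\{0,\dots,W-1\}$. For maps $f_1,\dots,f_K\colon\Lambda\to\Lambda$, given as Boolean matrices, let $J(f_1,\dots,f_K)=1$ if and only if $f_K(\cdots f_1(0)\cdots)=0$. We use the following consequence of the lower bound of Beame, Impagliazzo, and Pitassi \cite{BIP} for products of permutations; see \cite{Ros2} for stronger bounds.
\begin{itemize}
\item[$(*)$] For all constants $d$ and $e$ there is a constant $K$ such that, for infinitely many $W$, no circuit of depth $d$ and size at most $W^e$ computes $J$.
\end{itemize}

\begin{thm}\label{thm:func}
For all $s,u\ge1$ and $\nu\ge2$,
\[
\MC(\Sigma^{\n{func}}_{2,1})\not\le\MC(\Sigma_{s,u}[\nu]).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tuple} we may assume $u=1$. Suppose that there is a reduction with integer exponent $c_0$. Let $c=2c_0+1$, take $a$ and $k$ from the Hiding Lemma, and let $e=3kcs+a+1$. Choose $K$ by $(*)$ for depth $s+4$ and size $W^{e+3}$. Let $W\to\infty$, and let $Q$ be the power of $2$ with $W^3\le Q<2W^3$. We use arrays over $\Lambda$ and fix distinct data rows $\xi(y,j,z)$ for $y,z\in\Lambda$ and $j\in[K]$.

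The universe of our structure is the disjoint union of $\Lambda$, the polynomials of degree less than $k$, and the sets $\F^i$ for $1\le i\le k+1$. It has at most $U^2$ elements. The unary relations $\n{Let}$, $\n{Zero}$, $\n{Pol}$, and $\n{Test}$ contain the letters, the letter $0$, the polynomials, and the test rows. The function $\n{val}$ maps every cell to its letter. Furthermore,
\[
\n{row}_j(y,z)=\xi(y,j,z),\qquad\n{app}((\xi,u_1,\dots,u_i),x)=(\xi,u_1,\dots,u_i,x(\xi))\quad(0\le i<k).
\]
All other function values are fixed arbitrarily. Every table entry depends on at most one cell. The term $\n{read}(y):=\n{val}(\n{app}(\cdots\n{app}(y,x_1)\cdots,x_k))$ denotes the letter in the marked cell of row $y$. Let $\tau_0:=x_0$ and $\tau_j:=\n{read}(\n{row}_j(y,\tau_{j-1}))$, and consider the sentence
\[
\exists x_0\dots\exists x_k\forall y\Big(\n{Zero}\,x_0\wedge\bigwedge_{i=1}^k\n{Pol}\,x_i\wedge(\n{Test}\,y\to\n{read}(y)=x_0)\wedge(\n{Let}\,y\to\tau_K=x_0)\Big).
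\]

Apply the Hiding Lemma to the reduction for this sentence, and fix the cells of the unused rows. For each $y\in\Lambda$, the marked cells of the rows $\xi(y,j,z)$ form a tuple $v_y$ of $K$ maps. The sentence now expresses $\bigwedge_{y\in\Lambda}J(v_y)$.

Expand the sentence produced by the reduction. Every table entry of the output, and also its negation, has a disjunctive normal form with at most $W^a$ terms in the entries of the Boolean matrices. The quantifier-free part has a disjunctive normal form of constant size in the table entries. Hence
\[
\bigwedge_{y\in\Lambda}J(v_y)=\bigvee_pG_p(v),
\]
where there are polynomially many circuits $G_p$, each of depth at most $s+3$ and size $O(U^{c(s-1)}W^a)\le W^e$.

\smallskip
\emph{Claim.} For every distribution $\mu$ on $J^{-1}(1)$ there is a circuit of depth at most $s+3$ and size at most $W^e$ that accepts a set of $\mu$-measure at least $1/2$ and rejects all of $J^{-1}(0)$.

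\smallskip
Draw $v^0_y$ and $v^1_y$, for $y\in\Lambda$, independently from $\mu$. For $\sigma\in\{0,1\}^\Lambda$ let $v^\sigma=(v_y^{\sigma_y})_{y\in\Lambda}$. For fixed samples, each map $\sigma\mapsto G_p(v^\sigma)$ has a shallow circuit. Choose $\sigma$ uniformly and let $p^*$ be the first index with $G_{p^*}(v^\sigma)=1$. Independently, put each element of $\Lambda$ into a set $Y$ with probability $W^{-1/2}$, and choose $y$ uniformly from $Y$, or from $\Lambda$ if $Y$ is empty.

By Lemma~\ref{lem:switch}, with probability $1-o(1)$ we have $|Y|\ge\sqrt W/2$, and every $G_p$ depends on at most $R$ bits of $\sigma$ once the bits outside $Y$ are fixed. So with probability $1-o(1)$, the circuit $G_{p^*}$ still accepts after $v_y^{\sigma_y}$ is replaced by $v_y^{1-\sigma_y}$. The replacement has distribution $\mu$ and is independent of the pair $(v^\sigma,y)$, which determines $p^*$. We can therefore fix this pair so that the replacement is accepted with probability at least $1/2$. As a function of its $y$th argument, $G_{p^*}$ is then the required circuit. This proves the claim.

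Apply the claim repeatedly, with $\mu$ uniform on the members of $J^{-1}(1)$ not yet accepted. After at most $KW\log W+1\le W^2$ rounds all members are accepted. The disjunction of the circuits obtained computes $J$ in depth $s+4$ and size at most $W^{e+3}$. This contradicts the choice of $K$.
\end{proof}

\begin{rem}\label{rem:barrier}
The problems $\MC(\Sigma_{t,1})$, $\MC(\Sigma^*_{t,1})$, and $\MC(\Sigma^{\n{func}}_{2,1})$ are in NP when the parameter is disregarded. Suppose that NP is contained in nonuniform $\textup{NC}^1$. Cut the resulting formulas into layers of depth $\log\log n$ and write each layer in disjunctive normal form. This gives circuits of size $f(k)\cdot n^{O(1)}$ and depth $O(\log n/\log\log n)$ that solve these problems, and hence reduce them to each other. So replacing $o$ by $O$ in Definition~\ref{def:red}, in any one of Theorems~\ref{thm:W}(2), \ref{thm:Wstar}, and~\ref{thm:func}, would prove $\textup{NP}\not\subseteq\textup{NC}^1$.
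\end{rem}

\subsection{Small-distance connectivity}
Consider the problem of deciding, from the adjacency matrix, whether two given vertices of an $n$-vertex graph have distance at most $K$. It has circuits of depth $2r$ and size $n^{O(K^{1/r})}$. The lower bound of \cite{COST} for this depth is $n^{\Omega(K^{1/(2r)}/r)}$, and it holds for all $K\le n^{1/5}$. For constant $K$, Proposition~\ref{prop:depth} gives the correct power of $K$.

\begin{cor}\label{cor:conn}
Fix $r\ge1$ and $K\ge(100r)^r$. For large $n$, circuits of depth $2r$ for this problem have size $n^{\Omega(K^{1/r}/r)}$, with an absolute implied constant.
\end{cor}

\begin{proof}
Let $\kappa=\lfloor(K/2)^{1/r}\rfloor$, $e=\lfloor(\kappa-4r-6)/2\rfloor$, and $N=\lfloor n^{1/(4r+4)}\rfloor$. As in \cite{COST}, turn the dual of $F_{1,r}$ into a series-parallel graph. Wide disjunctions become parallel compositions, narrow conjunctions become series compositions, and a variable becomes a path of two edges, one of which is present only if the variable is true. The graph has at most $n$ vertices, and all paths between its terminals have length $2\kappa^r\le K$.

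So a circuit of depth $2r$ and size at most $N^{e-1}$ for the problem yields one for $F_{1,r}$, by negating its inputs and output. Move the negations to the inputs, arrange the gates in levels, and put a disjunction of fan-in one on top. We obtain a $(1,2r)$-circuit whose only piece has at most $N^e$ nodes, contradicting Proposition~\ref{prop:depth}. Finally, $N^{e-1}=n^{\Omega(K^{1/r}/r)}$.
\end{proof}

\section{Conclusions}
For shallow reductions, the inclusions known between the model-checking problems of the W-hierarchy, the $\textup{W}^*$-hierarchy, and the A-matrix, together with those of Lemma~\ref{lem:upper}, generate all that hold. In this setting both questions of Flum and Grohe have a negative answer.

We have not settled these questions for general fpt-reductions. If the answers remain negative, a proof will separate P from NP. If one of them is positive, its proof will need a reduction that shallow circuits cannot compute.

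Two intermediate problems may be more accessible. One is to extend the separations to Turing reductions, that is, to shallow circuits with oracle gates. The other is to allow parity gates in the reductions. In both cases the missing step is a substitute for the Hiding Lemma.

\end{document}
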